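# A short proof that small soap films on planar wires are classical and unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevilacqua, Stuvard and Velichkov proved that the soap film capillarity problem for a thickened planar wire has a unique classical minimizer at each small volume. The minimizer is bounded by two symmetric graphs of constant mean curvature, and these graphs form a foliation. We give a short direct proof. We construct the foliation by the inverse function theorem and continue its orthogonal trajectories vertically to infinity. Every competitor crosses almost every resulting curve twice, which reduces global minimality to minimizing a function of one variable. No existence or regularity theory for minimizers is used.

## 1. Introduction

### The problem

Let $d\ge3$ and $n=d-1$, and write points of $\mathbb R^d$ as $(x,z)\in\mathbb R^n\times\mathbb R$. Let $\Gamma\subset\mathbb R^n$ be a smooth, compact, connected hypersurface without boundary, for example an embedded $\mathbb S^{d-2}$. Let $\rho$ be the signed distance to $\Gamma$, positive inside. Put
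$$W=\{\rho(x)^2+z^2\le\delta^2\},\qquad \Omega=\mathbb R^d\setminus W,\qquad D=\{\rho>\delta\}\subset\mathbb R^n .$$
The wire $W$ is the closed $\delta$-neighbourhood of $\Gamma\times\{0\}$. Its outer unit normal is $\nu_W=(\rho\nabla\rho,z)/\delta$.

Fix $\delta_0>0$ such that $\Gamma$ has an embedded normal collar of half-width $2\delta_0$. For $\delta\le\delta_0$, the sets $D$ and $\{\rho<-\delta\}$ are smooth and connected. Let $r$ be the radius of a ball contained in $\{\rho>\delta_0\}$, and let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$.

Let $\mathcal C$ be the class of smooth embedded loops in $\Omega$ that are not contractible in $\Omega$. An open set $E\subset\Omega$ is *admissible* if $\Omega\cap\partial E$ is a smooth hypersurface that meets every loop of $\mathcal C$. With $P(E)=\mathcal H^n(\Omega\cap\partial E)$, the soap film capillarity problem is
$$\inf\{P(E):\ E\text{ admissible},\ |E|=\varepsilon\}.\tag{1}$$

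**Theorem.** *For every $\delta\in(0,\delta_0]$ there is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

**(a)** *Problem (1) has exactly one minimizer $E^\varepsilon$.*

**(b)** *There are a smooth compact domain $D^\varepsilon\subset\mathbb R^n$, a positive function $u^\varepsilon\in C^\infty(D^\varepsilon)$ and a number $\lambda_\varepsilon$ such that*
$$E^\varepsilon=\Omega\cap\{(x,z):\ x\in D^\varepsilon,\ |z|<u^\varepsilon(x)\},$$
$$-\operatorname{div}\frac{\nabla u^\varepsilon}{\sqrt{1+|\nabla u^\varepsilon|^2}}=\lambda_\varepsilon\ \text{ in }D^\varepsilon,\qquad(-\nabla u^\varepsilon,1)\cdot\nu_W=0\ \text{ on }\partial D^\varepsilon .$$

**(c)** *$0<\lambda_\varepsilon<\Pi\varepsilon$, where $\Pi=n(n+2)/(2\omega_nr^{n+2})$.*

**(d)** *$D^\varepsilon$, $E^\varepsilon$, $u^\varepsilon$ and $\lambda_\varepsilon$ are strictly increasing in $\varepsilon$. The graphs of $\pm u^\varepsilon$, together with $\overline D\times\{0\}$, smoothly foliate a neighbourhood of $\overline D\times\{0\}$ in $\overline\Omega$.*

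### Previous work

The spanning condition is due to Harrison and Pugh [HP], in the form given in [DGM]. Problem (1) was proposed in [MSS]. King, Maggi and Stuvard [KMS] proved the existence of generalized minimizers, which may collapse onto surfaces of multiplicity two. They conjectured that, at small volume, collapse does not occur when the solutions of Plateau's problem are smooth. Maggi, Novack and Restrepo developed the relaxed theory [MNR1] and studied the convergence of Plateau borders to Plateau singularities [MNR2].

For $\Gamma\cong\mathbb S^{d-2}$, the Theorem is the main result of Bevilacqua, Stuvard and Velichkov [BSV, Theorem 1.1], and theirs is the only proof I know. It starts from the existence and regularity theory of [MNR1] and a penalized problem. It then uses varifold blow-ups, Schätzle's maximum principle, Allard-type interior and boundary regularity, curvature estimates through a hodograph transform, and sliding arguments.

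In [BSV] the constant $\Pi$ is called dimensional, but the value obtained there is $n\,2^{n+2}/(\omega_nr^{n+2})$, with $r$ the radius of a ball in $D$. A length has to enter, since a dilation by $s$ multiplies $\lambda_\varepsilon/\varepsilon$ by $s^{-n-2}$. The constant in (c) has the same dependence and is smaller.

### What is new

The contribution is the proof, which uses none of the machinery just listed and no result of the papers above. We construct the solution first, so that smoothness, symmetry and monotonicity hold by construction. A single inequality, (8) below, then compares it with every competitor. The argument also removes the assumption that $\Gamma$ is a sphere and gives the exact leading terms of $\lambda_\varepsilon$ and of the energy.

The ingredients have precedents. Free boundary foliations of constant mean curvature are built by the implicit function theorem in, for example, [A]. Deducing local minimality from a foliation is classical field theory; for local minimality under a volume constraint see [G, MR]. Proving minimality by slicing is a method of Lawlor and Morgan [LM, L]. The additional observation here is that turning the orthogonal trajectories vertical can only enlarge their cross-section. This makes the comparison global without a compactness argument.

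### Tools

Besides the area formula, Sard's theorem, the classical maximum principle and van Kampen's theorem, we use three standard facts. Fix $\alpha\in(0,1)$, and let $\eta=-\nabla\rho$ be the outer normal of $D$.

* **(F1)** The map $v\mapsto(-\Delta v,\ \partial_\eta v+v/\delta)$ is an isomorphism from $C^{2,\alpha}(\overline D)$ onto $C^{0,\alpha}(\overline D)\times C^{1,\alpha}(\partial D)$ [GT, Theorem 6.31].
* **(F2)** Let $v\in C^{2,\alpha}(\overline D)$ solve $F(y,v,\nabla v,\nabla^2v)=f$ in $D$ and $G(y,v,\nabla v)=g$ on $\partial D$. Assume that $F,G$ are smooth and that the problem is elliptic and oblique along $v$. If $f\in C^{k,\alpha}(\overline D)$ and $g\in C^{k+1,\alpha}(\partial D)$, then $v\in C^{k+2,\alpha}(\overline D)$ [ADN, §11].
* **(F3)** If all $d$ projections of an open set $F\subset\mathbb R^d$ onto the coordinate hyperplanes have measure at most $\sigma$, then $|F|^{d-1}\le\sigma^d$ [LW].

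## 2. The foliation and the candidates

For $0<s<\delta$ let
$$N_s=\{(x,z):\ |z|<s,\ \rho(x)>\sqrt{\delta^2-z^2}\,\}$$
be the part of the slab $\{|z|<s\}$ enclosed by the wire. Let $\phi$ solve
$$-\Delta\phi=1\ \text{ in }D,\qquad \partial_\eta\phi+\phi/\delta=0\ \text{ on }\partial D .$$
The minimum of $\phi$ is attained on $\partial D$. At that point Hopf's lemma gives $\phi=-\delta\,\partial_\eta\phi>0$. Hence $\phi>0$ on $\overline D$.

We label each leaf of the foliation by its mean curvature.

**Lemma 1.** *There are $h\in(0,\delta/2)$ and $\tau\in C^\infty(\overline{N_{2h}})$, odd in $z$, with $\partial_z\tau>0$ and $\partial_z\tau(\cdot,0)=1/\phi$, such that $\nu=\nabla\tau/|\nabla\tau|$ satisfies*
$$\operatorname{div}\nu=\tau\ \text{ in }\overline{N_{2h}},\qquad \nu\cdot\nu_W=0\ \text{ on }\overline{N_{2h}}\cap\partial W.\tag{2}$$

*Proof.* Let $\psi_s$ be the flow of a smooth compactly supported vector field on $\mathbb R^n$ that equals $-\nabla\rho$ near $\partial D$. For small $s$ it maps $\overline D$ onto $\{\rho\ge\delta-s\}$. Therefore
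$$\Psi(y,z)=\big(\psi_{\delta-\sqrt{\delta^2-z^2}}(y),\,z\big)$$
is a diffeomorphism of $\overline D\times[-s,s]$ onto $\overline{N_s}$ for small $s>0$.

For small $v\in C^{2,\alpha}(\overline D)$, consider the hypersurface $y\mapsto\Psi(y,v(y))$, whose boundary lies on $\partial W$. Let $\nu_v$ be its upward unit normal. Let $H(v)$ be its mean curvature, that is, the tangential divergence of $\nu_v$, and let $B(v)=\nu_v\cdot\nu_W$ along its boundary. These are smooth functions of $(y,v,\nabla v,\nabla^2v)$ and of $(y,v,\nabla v)$, respectively. So $(H,B)$ is a smooth map into $C^{0,\alpha}(\overline D)\times C^{1,\alpha}(\partial D)$. It is odd, by reflection in $\{z=0\}$.

The difference $\Psi(y,z)-(y,z)$ is $z^2$ times a smooth map. Thus, to first order in $v$, the hypersurface is the graph of $v$, with $\nu_v=(-\nabla v,1)$, and along its boundary $\nu_W=(-\eta,v/\delta)$. The differential of $(H,B)$ at $0$ is therefore
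$$v\mapsto(-\Delta v,\ \partial_\eta v+v/\delta).$$
By (F1) and the inverse function theorem, for small $t$ there is a unique small $v_t$ with
$$H(v_t)=t,\qquad B(v_t)=0.$$
Moreover $v_{-t}=-v_t$ and $\partial_tv_t|_{t=0}=\phi$.

By (F2), each $v_t$ is smooth. The differential of $(H,B)$ at $v_t$ is invertible on $C^{2,\alpha}$, hence by (F2) on every $C^{k+2,\alpha}$. The inverse function theorem in these spaces shows that $v_t(y)$ is jointly smooth in $(y,t)$.

Since $\phi>0$, for $t$ in a small interval the map $(y,t)\mapsto(y,v_t(y))$ is a diffeomorphism onto a neighbourhood of $\overline D\times\{0\}$ in $\overline D\times\mathbb R$. Define $\tau$ by
$$\tau\big(\Psi(y,v_t(y))\big)=t .$$
Then $\tau$ is odd in $z$, and differentiating at $t=0$ gives $\partial_z\tau(\cdot,0)=1/\phi$. Choose $h$ so small that $\tau$ is defined and $\partial_z\tau>0$ on $\overline{N_{2h}}$. The equations (2) restate $H(v_t)=t$ and $B(v_t)=0$. ∎

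Write $N=N_h$, and let $\lambda_1>0$ be the minimum of $\tau$ on $\overline N\cap\{z=h\}$. For $|t|<\lambda_1$, the level set $\Sigma_t=\overline N\cap\{\tau=t\}$ is the whole leaf $\{\Psi(y,v_t(y)):y\in\overline D\}$. For $0<\lambda<\lambda_1$, our candidate and its boundary are
$$E_\lambda=N\cap\{|\tau|<\lambda\},\qquad S_\lambda=\Omega\cap\partial E_\lambda=\Omega\cap(\Sigma_\lambda\cup\Sigma_{-\lambda}).$$

**Graphs and monotonicity.** Let $Q=\{\rho\ge\sqrt{\delta^2-h^2}\}$ and $w=\sqrt{(\delta^2-\rho^2)_+}$. Then
$$\overline N\cap\{z\ge0\}=\{x\in Q,\ w(x)\le z\le h\}.$$
On each of these vertical segments $\partial_z\tau>0$, and $\tau>\lambda$ at the top. So the vertical projection is an injective immersion of the compact manifold $\Sigma_\lambda$. Hence $\Sigma_\lambda$ is the graph of a smooth function $u_\lambda>0$ over the smooth compact domain
$$D_\lambda=\{x\in Q:\ \tau(x,w(x))\le\lambda\}\subset\operatorname{int}Q,$$
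and $E_\lambda=\Omega\cap\{x\in D_\lambda,\ |z|<u_\lambda(x)\}$. On this graph, (2) is the boundary value problem in (b). For $\lambda<\mu<\lambda_1$ the definitions give
$$D_\lambda\subset\operatorname{int}D_\mu,\qquad u_\lambda<u_\mu\ \text{ on }D_\lambda,\qquad E_\lambda\subsetneq E_\mu .$$

**Volume.** The function
$$\lambda\mapsto|E_\lambda|=\int_{-\lambda}^{\lambda}\int_{\Sigma_t}|\nabla\tau|^{-1}\,d\mathcal H^n\,dt$$
is smooth. Its derivative is positive and equals $2\int_D\phi$ at $0$. Let $\varepsilon\mapsto\lambda_\varepsilon$ be its inverse. On a ball $B_r(x_0)\subset D$, the maximum principle gives $\phi>(r^2-|x-x_0|^2)/(2n)$. Thus $\int_D\phi>\omega_nr^{n+2}/(n(n+2))$, and
$$\lim_{\varepsilon\to0}\frac{\lambda_\varepsilon}{\varepsilon}=\frac1{2\int_D\phi}<\Pi.\tag{3}$$

**Admissibility.** A loop in $\Omega$ that misses $S_\lambda$ lies either in $E_\lambda$ or in $\Omega\setminus(D\times\{0\})$.

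In the first case, use $\Psi$ to deform it into $D\times\{0\}$. Then translate it upward into the half-space $\{z>\delta\}$, where it contracts.

For the second case, note that $\Omega\setminus(D\times\{0\})$ is the union of the open sets
$$\Omega_\pm=\Omega\cap\big(\{\pm z>0\}\cup\{\rho<-\delta\}\big).$$
Each is simply connected, because its loops can be translated within it into $\{\pm z>\delta\}$. Their intersection $\{\rho<-\delta\}\times\mathbb R$ is connected, so their union is simply connected by van Kampen's theorem.

In both cases the loop is contractible in $\Omega$. Hence $E_\lambda$ is admissible.

For small $\varepsilon$, the sets $E^\varepsilon:=E_{\lambda_\varepsilon}$ are therefore competitors in (1) that satisfy (b), (c) and (d). It remains to prove that $E^\varepsilon$ is the unique minimizer.

## 3. A family of curves that every competitor must cross

The field $\nabla\tau/\partial_z\tau$ has last component $1$ and is tangent to $\partial W$. Its integral curves $z\mapsto(f_z(y),z)$, with $f_0(y)=y$, therefore define a diffeomorphism of $\overline D\times[-2h,2h]$ onto $\overline{N_{2h}}$. Since $\tau$ is odd, $f_{-z}=f_z$.

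We turn these curves vertical. Choose a smooth odd function $\chi$ with $\chi(z)=z$ on $[-h,h]$, with $0\le\chi'\le1$, and with $\chi'=0$ for $|z|\ge2h$. Put
$$\Phi(y,z)=\big(f_{\chi(z)}(y),\,z\big),\qquad(y,z)\in D\times\mathbb R .$$
This is a diffeomorphism onto an open set $U$. We have $U\subset\Omega$ because $|\chi(z)|\le|z|$, and $\Phi(D\times(-h,h))=N$. We call the curves $\Phi(y,\cdot)$ *fibres*. For $X\subset\Omega$ we write $X_y=\{z:\Phi(y,z)\in X\}$, and we regard functions on $U$ as functions of $(y,z)$.

The volume element and the orthogonal cross-section of the fibres are
$$m=\det D\Phi,\qquad A=m/|\partial_z\Phi| .$$
Both are even in $z$, and $m$ lies between two positive constants. We claim that, for some $c>0$,
$$A(y,0)=1,\qquad \partial_zA=\tau m\ \text{ for }|z|\le h,\qquad A\ge1+c\ \text{ for }|z|\ge h.\tag{4}$$

Let $m_0$ and $A_0$ be the same quantities for the unmodified map $(f_z(y),z)$, for $|z|\le2h$. In those coordinates $\nu=(A_0/m_0)\,\partial_z$, so
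$$\tau=\operatorname{div}\nu=m_0^{-1}\partial_zA_0 .$$
Also $A_0(y,0)=1$, since $\nu$ is vertical on $\{z=0\}$. This proves the first two assertions. It also shows that $A_0$ increases on $[0,2h]$ and that $1+c:=\min_{\overline D}A_0(\cdot,h)>1$. For $z\ge h$ we have $m(y,z)=m_0(y,\chi(z))$, while the horizontal part of the velocity is multiplied by $\chi'\in[0,1]$. Hence $A(y,z)\ge A_0(y,\chi(z))\ge1+c$, which proves (4).

Let $S\subset\Omega$ be a hypersurface with unit normal $\nu_S$. Contracting the Euclidean volume form $m\,dy\wedge dz$ with $\partial_z\Phi$ gives $\pm m\,dy$. So on $S\cap U$ the projection $\Phi(y,z)\mapsto y$ has Jacobian $|\nu_S\cdot\partial_z\Phi|/m\le1/A$. By the area formula, for every Borel function $\kappa\ge0$,
$$\int_S\kappa\,d\mathcal H^n\ \ge\ \int_D\ \sum_{z\in S_y}(\kappa A)(y,z)\,dy.\tag{5}$$
Equality holds if $S$ lies in $U$ and is orthogonal to the fibres, as $S_\lambda$ is.

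**Lemma 2.** *Let $E$ be admissible with $|E|$ and $P(E)$ finite, and let $S=\Omega\cap\partial E$. For almost every $y\in D$ the set $S_y$ is finite and nonempty, and $a(y)=\min S_y$ and $b(y)=\max S_y$ satisfy*
$$a(y)<b(y),\qquad E_y\subset(a(y),b(y)).$$

*Proof.* Let $Y=\{y\in D:S_y=\emptyset\}$ and $f=f_{\chi(2h)}$. Let $R$ be large. For $y\in Y$ and $x=f(y)$, the fibre passes through $(x,\pm R)$. Close up the arc between these points by the two segments joining them to $(x+Re_1,0)$. For $R$ large, independently of $y$, these segments lie outside the ball $B_{R/2}$, which contains $W\cup\overline{N_{2h}}$. We obtain an embedded loop in $\Omega$.

This loop crosses $\{z=0\}$ exactly twice, once where $\rho>0$ and once where $\rho<0$. Its image under the continuous map $\rho+iz:\Omega\to\mathbb C\setminus\{0\}$ winds once around $0$, so the loop is not contractible. It must meet $S$: otherwise, as $S$ is closed in $\Omega$, rounding its corners would give a loop of $\mathcal C$ that misses $S$.

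Since $y\in Y$, the intersection lies on one of the two segments. The $\sqrt2$-Lipschitz map $q(x',z)=x'+(|z|-R)e_1$ sends both segments to $x$. Therefore $f(Y)\subset q(S\setminus B_{R/2})$, and
$$|f(Y)|\le2^{n/2}\,\mathcal H^n(S\setminus B_{R/2})\longrightarrow0\qquad(R\to\infty).$$
Thus $Y$ is null.

Since $A\ge1$, (5) shows that $S_y$ is finite for almost every $y$. By Fubini's theorem, $E_y$ has finite length for almost every $y$. The boundary of the open set $E_y$ lies in $S_y$, so $E_y\subset(a,b)$. Finally, by Sard's theorem almost every fibre is transversal to $S$. Near each point of $S$, at least one side of $S$ lies in $E$. Hence $E_y\ne\emptyset$ and $a<b$. ∎

The functions $a$ and $b$ are measurable. For example, $\{b>s\}$ is, up to a null set, the projection of the $\sigma$-compact set $S\cap U\cap\{z>s\}$.

We also need to bound the volume that a competitor places in
$$O=\Omega\setminus\overline N=\Omega\setminus\{\rho>0,\ |z|\le h\}.$$

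**Lemma 3.** *If $E\subset\Omega$ is open and $|E|\le\delta^d$, then $|E\cap O|\le2\delta\,\mathcal H^n(O\cap\partial E)$.*

*Proof.* Let $O_+=O\cap\{z>0\}$ and $\sigma=\mathcal H^n(O_+\cap\partial E)$. The set $O_+$ contains $\{z>\delta\}$ and is mapped into itself by upward translations. Since $|E|<\infty$, almost every line parallel to a coordinate axis meets $E$ in a set of finite length. On such a line, every ray that starts in $E$ meets $\partial E$.

Using upward rays, we see that the vertical projection of $E\cap O_+$ has measure at most $\sigma$. Hence $|E\cap O_+\cap\{z\le\delta\}|\le\delta\sigma$. Using horizontal rays as well, we see that all coordinate projections of $F=E\cap\{z>\delta\}$ have measure at most $\sigma$. By (F3), $|F|\le|F|^{1/d}\sigma\le\delta\sigma$. Add the same estimates for $\{z<0\}$. ∎

## 4. Minimality and uniqueness

Put
$$V(y,z)=\int_0^zm(y,s)\,\mathbf 1_{[-h,h]}(s)\,ds,\qquad M=\sup|V|<\infty .$$
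The function $V$ is odd in $z$. Choose $\varepsilon_0\le\delta^d$ so small that, for $\varepsilon\le\varepsilon_0$, the conclusions of Section 2 hold and $\lambda=\lambda_\varepsilon$ satisfies
$$(1-2\delta\lambda)(1+c)-\lambda M>1.\tag{6}$$
Let $\kappa=1$ on $\overline N$ and $\kappa=1-2\delta\lambda>0$ on $O$, and set
$$g=\kappa A-\lambda V\qquad\text{on }D\times\mathbb R.$$
Let $\zeta(y)\in(0,h)$ be the height at which the fibre of $y$ crosses $\Sigma_\lambda$. Then
$$g(y,\cdot)\text{ attains its minimum over }\mathbb R\text{ exactly at }\zeta(y).\tag{7}$$

Indeed, on $[-h,h]$ we have $\partial_zg=(\tau-\lambda)m$ by (4), and $\tau$ increases strictly along the fibre. So $\zeta(y)$ is the only minimum point in $[-h,h]$, and $g(y,\zeta(y))\le g(y,0)=1$. For $|z|>h$, (4) and (6) give $g>1$.

Now let $E$ be admissible with $|E|=\varepsilon$ and $P(E)<\infty$, and let $S=\Omega\cap\partial E$. Then
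$$\begin{aligned}
P(E)-\lambda|E|&\ \ge\ \int_S\kappa\,d\mathcal H^n-\lambda|E\cap N|\\
&\ \ge\ \int_D\Big[(\kappa A)(y,a)+(\kappa A)(y,b)-\lambda\big(V(y,b)-V(y,a)\big)\Big]dy\\
&\ =\ \int_D\big[g(y,-a)+g(y,b)\big]\,dy\\
&\ \ge\ 2\int_Dg(y,\zeta)\,dy\ =\ P(E_\lambda)-\lambda|E_\lambda| .
\end{aligned}\tag{8}$$
The first line is Lemma 3. The second follows from (5) and Lemma 2. The third holds because $\kappa A$ is even and $V$ is odd. The last uses (7), the equality case of (5), and $(E_\lambda)_y=(-\zeta,\zeta)$.

Since $|E|=|E_\lambda|$, we get $P(E)\ge P(E_\lambda)$. So $E_\lambda$ is a minimizer.

Suppose that $P(E)=P(E_\lambda)$. By (7) and (8), $b=-a=\zeta$ almost everywhere. Thus $S$ contains a dense subset of $S_\lambda$, and since $S$ is closed in $\Omega$, it contains $S_\lambda$. The areas are equal, so $S\setminus S_\lambda$ is a relatively open null subset of the hypersurface $S$. It is therefore empty.

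It follows that $E$ is a union of components of $\Omega\setminus S_\lambda$. Each point of $\Omega\setminus\overline{E_\lambda}$ is joined within that set, by a vertical segment, to one of the half-spaces $\{\pm z>\delta\}$. So the connected set $E_\lambda$ is the only component of finite volume, and $E=E_\lambda$.

This proves (a) and completes the proof of the Theorem. ∎

## 5. Consequences

These are not needed for the Theorem. The last two recover further results of [BSV].

**The energy.** By (4) and the equality case of (5),
$$P(E^\varepsilon)=2|D|+\int_{E^\varepsilon}|\tau|=2|D|+\int_0^\varepsilon\lambda_s\,ds .$$
The function $\varepsilon\mapsto\lambda_\varepsilon$ extends to a smooth odd function. Hence (3) gives
$$\lambda_\varepsilon=\frac{\varepsilon}{2\int_D\phi}+O(\varepsilon^3),\qquad P(E^\varepsilon)=2|D|+\frac{\varepsilon^2}{4\int_D\phi}+O(\varepsilon^4).$$

**Round wires.** Suppose that $\Gamma$ is a round sphere centred at $0$. By uniqueness, $D^\varepsilon$ is a ball and $u=u^\varepsilon$ is radial. Integrating the equation gives $-u'/\sqrt{1+u'^2}=\lambda_\varepsilon|x|/n$. So the two graphs are spherical caps of radius $n/\lambda_\varepsilon$.

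**Collapsed competitors.** Consider pairs $(K,E)$ in which $E\subset\Omega$ is open with finite perimeter, $K\subset\Omega$ is relatively closed and $n$-rectifiable, $\Omega\cap\partial E\subset K$, and $K\cup E$ meets every loop of $\mathcal C$. With $\partial^*$ denoting the reduced boundary, the relaxed energy is
$$\mathcal F(K,E)=\mathcal H^n(\Omega\cap\partial^*E)+2\,\mathcal H^n(K\setminus\partial^*E).$$

*If $|E|=\varepsilon\in(0,\varepsilon_0]$, then $\mathcal F(K,E)\ge P(E^\varepsilon)$. Equality forces $K=\Omega\cap\partial E^\varepsilon$ up to an $\mathcal H^n$-null set and $E=E^\varepsilon$ up to a Lebesgue null set.*

To prove this, assume $\mathcal F(K,E)<\infty$ and repeat the argument with $K$ in place of $S$. Inequality (5) holds for rectifiable sets. If $K_y=\emptyset$ and $E_y$ has finite length, then $E_y=\emptyset$. The loop of Lemma 2 must then meet $K$, since otherwise, being connected, it would miss $E$ too. As before, for almost every $y$ the set $K_y$ is finite and nonempty, and $E_y\subset(a,b)$.

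Now $a=b$ is possible, and in that case $E_y=\emptyset$. Vol'pert's slicing theorem [CCF, Theorem G], applied locally in the coordinates $\Phi$, states that $(\partial^*E)_y=\partial^*(E_y)$ for almost every $y$. So for almost every $y$ with $a=b$, the single point of $K_y$ lies outside $\partial^*E$ and is counted twice by $\mathcal F$. Hence (8) holds with $\mathcal F(K,E)$ in place of $P(E)$, the surface integral being taken with multiplicity.

In the case of equality we again obtain $K\supset S_\lambda$, and hence $\mathcal H^n(K\setminus S_\lambda)=0$. Then $E$ has zero perimeter in $\Omega\setminus S_\lambda$, so it agrees almost everywhere with a union of components of that set. As before, this union is $E_\lambda$.
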